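\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\usepackage{braket}
\usepackage{dsfont}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\one}{\mathds{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Optimal reconstruction of the unitary part of a noisy quantum channel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how often a noisy quantum channel has to be used in order to reconstruct its unitary part, the polar factor of its dominant Kraus operator. For Hilbert space dimension $d$, noise strength $\gamma$ and diamond-norm accuracy $\epsilon$, we show that $\Theta(d^2/\epsilon+\gamma d^2/\epsilon^2)$ channel uses are necessary and sufficient. The noise may be unknown, non-unital and of any Kraus rank, provided $\gamma$ stays below a fixed constant smaller than $1/2$. Heisenberg scaling thus persists down to $\epsilon\sim\gamma$, and beyond this point the shot-noise cost is reduced by a factor $\gamma$, without an error floor. The protocol needs one control qubit and no knowledge of $\gamma$. A non-adaptive variant with pure input states and no ancilla requires $\Ord(d^2/\epsilon^2)$ channel uses. For weak noise, the unitary of maximal process fidelity can also be found at the optimal cost. The lower bound holds for all adaptive protocols, even if the noise is known and only the gate fidelity is of interest.
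\end{abstract}

\maketitle

\section{Introduction}

An imperfect quantum gate suffers from coherent errors and from decoherence. The former can be removed by recalibration or recompilation, provided one knows which unitary the device actually implements. Process tomography supplies this information, together with much else that is not needed. Its cost is by now well understood: learning a channel of Kraus rank $r\geq2$ on a $d$-dimensional Hilbert space to accuracy $\epsilon$ takes $\Theta(rd^2/\epsilon^2)$ channel uses~\cite{MeleBittel,CGOYZ,ChenOufkirBoundary}. For generic noise, however weak, $r=d^2$. A perfectly unitary channel, in contrast, can be learned from $\Theta(d^2/\epsilon)$ uses~\cite{HKOT,HeLiYang}. Where between these two extremes lies the cost of learning only the unitary part of a noisy channel?

This question was raised by Romer, Reich and Koch~\cite{Romer}. They construct a unitary approximation from the images of $d+1$ pure states or of two states, one of them mixed. At fixed accuracy they estimate a cost of $\Ord(d^3)$ channel uses for nearly unitary dynamics and $\Ord(d^4)$ otherwise. For noisy channels these constructions come without an error bound. In simulations they are less accurate than the reference method of Ref.~\cite{Romer}, which extracts the dominant Kraus operator from the full Choi matrix and takes its polar factor. The latter unitary had been identified as the coherent factor of a channel by Carignan-Dugas, Alexander and Emerson~\cite{Carignan}.

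Here, we show how to obtain precisely this unitary, to any accuracy, without learning the Choi matrix. We find that the optimal number of channel uses is
\begin{equation}
M=\Theta\left(\frac{d^2}{\epsilon}+\frac{\gamma\,d^2}{\epsilon^2}\right),
\label{eq:main}
\end{equation}
where the noise strength $\gamma$ is, up to constant factors, the diamond distance of the channel from the set of unitary channels. A crossover of this kind is familiar from the estimation of a single phase under known noise~\cite{Escher,Demkowicz2012,Demkowicz2014}. The difficulty in the present setting is that the noise has of order $d^4$ unknown parameters, far too many to be learned, and that it must nevertheless not bias the result.

Our approach rests on two observations. First, the Choi matrix, viewed as a map on operators, turns a small average-case error into a small worst-case error. A noisy power iteration~\cite{HardtPrice} therefore converges to the dominant Kraus operator in operator norm, at a rate independent of $d$. Second, the matrix-vector products in this iteration can be amplified coherently and \emph{exactly}. For unitary channels, amplification is achieved by repeating the channel and taking a root~\cite{HKOT}. This does not carry over directly, since the dominant Kraus operator of a composition is in general not the product of the dominant Kraus operators~\cite{Carignan}. We use instead a twirl controlled by one qubit, a circuit developed for the controllization of unknown unitaries~\cite{Nakayama,Dong}. The coherence of the control qubit then evolves with the powers of a single $d\times d$ matrix, whatever the noise.

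Section~\ref{sec:iteration} defines the task and introduces the iteration. In Sec.~\ref{sec:protocols} we implement it, first with pure input states alone and then with a control qubit, and extend it to the unitary of maximal process fidelity. Section~\ref{sec:application} applies the results to Markovian relaxation and to state preparation and measurement (SPAM) errors. In Sec.~\ref{sec:resources} we give the matching lower bound and compare with other approaches, and Sec.~\ref{sec:conclusions} concludes. The proofs are completed in the appendices.

\section{Reconstruction from the Action of the Choi Matrix}
\label{sec:iteration}

\subsection{Unitary part and figure of merit}

We write $\|X\|$ for the operator norm and use the normalized Hilbert-Schmidt product $\ip{X}{Y}=\Tr(X^\dagger Y)/d$, with norm $\|X\|_2\leq\|X\|$. Diagonalizing the Choi matrix of a channel $\D$ yields the canonical Kraus form
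\begin{equation}
\D(\rho)=\sum_{i\geq0}K_i\rho K_i^\dagger\,,\qquad \ip{K_i}{K_j}=p_i\delta_{ij}\,,
\end{equation}
with $p_0\geq p_1\geq\dots$ and $\sum_ip_i=1$. Following Refs.~\cite{Carignan,Romer}, the unitary part of $\D$ is
\begin{equation}
U=\pol(K_0)\,,
\end{equation}
where $\pol(X)$ is the unitary factor in a polar decomposition of $X$. We define the noise strength as the largest probability, over all input states, that a Kraus operator other than $K_0$ acts,
\begin{equation}
\gamma=\|\one-K_0^\dagger K_0\|=\Big\|\sum_{i\geq1}K_i^\dagger K_i\Big\|\,.
\end{equation}
It satisfies (see Appendix~\ref{app:application})
\begin{equation}
\gamma/2\leq\min_V\|\D-\D_V\|_\diamond\leq3\gamma\,,
\label{eq:gammadiamond}
\end{equation}
where $\D_V(\rho)=V\rho V^\dagger$ with $V$ unitary.

Our only assumption on the channel is $\gamma\leq\gamma_0$ for a known constant $\gamma_0<1/2$. We set $g=1-2\gamma_0$, and all constants hidden in $\Ord(\cdot)$ in our bounds depend on $g$ alone. Since $p_0\geq1-\gamma>\gamma\geq p_1$ and $K_0$ is invertible, $U$ is unique up to a global phase. The threshold $1/2$ cannot be raised: for small $x>0$, the two qubit channels $\rho\mapsto(\frac12\pm x)\rho+(\frac12\mp x)\sigma^z\rho\sigma^z$ have $\gamma=\frac12-x$ and are arbitrarily close to each other, but their unitary parts are $\one$ and $\sigma^z$.

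As figure of merit we use
\begin{equation}
\dist(X,Y)=\min_\theta\|X-e^{i\theta}Y\|\,.
\end{equation}
For unitaries, $\|\D_U-\D_V\|_\diamond$ lies between $\dist(U,V)$ and $2\dist(U,V)$~\cite{HKOT}. The gate fidelity $F_G=|\ip{U}{V}|$ employed in Ref.~\cite{Romer} is a weaker criterion, as $1-F_G\leq\dist(U,V)^2/2$.

We will need two facts about the polar factor. It is a unitary closest to $X$ in operator norm~\cite{Bhatia}. Moreover, for invertible $X,Y$ with smallest singular values $\sigma_X,\sigma_Y$, one has $\|\pol(X)-\pol(Y)\|\leq2\|X-Y\|/(\sigma_X+\sigma_Y)$~\cite{Li,Bhatia}. We use this in the form
\begin{equation}
\|\pol(X)-\pol(Y)\|\leq2\|X-Y\|/\sigma_X\,,
\label{eq:polar}
\end{equation}
which also holds for singular $Y$, because then $\|X-Y\|\geq\sigma_X$.

\subsection{Reconstruction via power iteration}
\label{ssec:power}

The normalized Choi matrix acts on $d\times d$ matrices as
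\begin{equation}
\J(B)=\sum_iK_i\,\ip{K_i}{B}\,.
\end{equation}
It is positive semidefinite with eigenvalues $p_i$ and dominant unit eigenvector $E=K_0/\sqrt{p_0}$. We denote by $B_\perp=B-\ip{E}{B}E$ the component of $B$ orthogonal to $E$. For any index set $S$, the Cauchy-Schwarz inequality gives
\begin{equation}
\Big\|\sum_{i\in S}c_iK_i\Big\|^2\leq\Big\|\sum_{i\in S}K_i^\dagger K_i\Big\|\;\sum_{i\in S}|c_i|^2\,.
\label{eq:CS}
\end{equation}
Taking for $S$ all indices, respectively all $i\geq1$, we obtain
\begin{subequations}
\label{eq:smoothing}
\begin{align}
\|\J(B)\|&\leq\ip{B}{\J(B)}^{1/2}\leq\|B\|_2\,,\label{eq:smoothA}\\
\|\J(B_\perp)\|&\leq\sqrt{\gamma p_1}\,\|B_\perp\|_2\leq\gamma\|B_\perp\|_2\,.\label{eq:smoothB}
\end{align}
\end{subequations}
The left-hand sides are operator norms. Trace preservation thus saves the factor $\sqrt d$ that a conversion between the two norms would normally cost.

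Suppose that $\J(B)$ can be estimated for any given $B$. Starting from a matrix $B_0$ with $\|B_0\|_2=1$, we determine $Y_t$ and $B_{t+1}$ such that
\begin{equation}
\|Y_t-\J(B_t)\|\leq\eta_t\,,\qquad B_{t+1}=Y_t/\|Y_t\|_2\,,
\label{eq:iteration}
\end{equation}
following the schedule
\begin{equation}
\delta_t=\frac{7}{\sqrt g}\Big(1-\frac g2\Big)^t,\qquad\eta_t=\frac{g\,\delta_t}{12(1+\delta_0)^2}\,.
\label{eq:schedule}
\end{equation}
Progress is measured by $\tau(B)=\|B_\perp\|/|\ip{E}{B}|$. We show in Appendix~\ref{app:iteration} how to find $B_0$ with $\tau(B_0)\leq\delta_0$, and that then $\tau(B_t)\leq\delta_t$ for all $t$. For a target accuracy $\epsilon\leq1/2$, we stop at the first step $t_f$ with $\delta_{t_f}\leq\epsilon/8$ and return
\begin{equation}
U_{RC}=\pol(Y_{t_f})\,,\qquad K_{RC}=Y_{t_f}/\|Y_{t_f}\|_2^{1/2}\,.
\end{equation}
As shown in the same appendix, these satisfy
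\begin{equation}
\dist(U_{RC},U)\leq\epsilon\,,\qquad\dist(K_{RC},K_0)\leq\epsilon\,.
\label{eq:guarantee}
\end{equation}

\section{Constructing the Unitary Part from Channel Uses}
\label{sec:protocols}

It remains to estimate $\J(B_t)$, for which we use fresh data in every step. The channel is taken to act identically and independently in each use, and all other operations are ideal. Each run ends with a measurement in a Haar-random basis. If $\ket w$ is the outcome for a state $\rho$ of dimension $d'$, then
\begin{equation}
\hat\rho=(d'+1)\ket w\bra w-\one
\label{eq:snapshot}
\end{equation}
has mean $\rho$~\cite{Guta}. For a failure probability $\zeta$ we abbreviate $\ell=d+\ln(1/\zeta)$.

\subsection{Construction via pure input states}
\label{ssec:pure}

The columns of $\J(B)$ are
\begin{equation}
\J(B)\ket j=\frac1d\sum_{l=1}^d\D(\ket j\bra l)\,B\ket l\,.
\end{equation}
To sample column $j$, draw $l\in\{1,\dots,d\}$ and $\omega\in\{\pm1,\pm i\}$ uniformly. If $l\neq j$, prepare $\ket\phi=(\ket j+\omega\ket l)/\sqrt2$ and set $z=2\omega$. If $l=j$, prepare $\ket\phi=\ket j$ and set $z=1$. In both cases the average of $z\ket\phi\bra\phi$ over $\omega$ is $\ket j\bra l$. After one channel use and the measurement, the vector
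\begin{equation}
\xi=z\,\hat\rho\,B\ket l
\label{eq:xi1}
\end{equation}
is therefore an unbiased estimate of $\J(B)\ket j$. We prove in Appendix~\ref{app:sampling} that, for $\kappa\leq1$, averaging $\Ord(\ell/\kappa^2)$ runs per column yields $\J(B)$ to within $\kappa\|B\|$ in operator norm, with probability at least $1-\zeta$.

The iterates obey $\|B_t\|\leq2+2\delta_0$, so all sample sizes can be fixed in advance. Since $B$ enters Eq.~\eqref{eq:xi1} only in the postprocessing, so can all input states and measurements. Summing over the steps (Appendix~\ref{app:iteration}) gives the following.

\medskip
\noindent\textbf{Result 1.} \emph{For every channel with $\gamma\leq\gamma_0<1/2$ and every $\epsilon\leq1/2$, this non-adaptive, ancilla-free protocol achieves Eq.~\eqref{eq:guarantee} with probability at least $1-\zeta$. Its number of channel uses is}
\begin{equation}
M_{\rm Pure}=\Ord\big(d\,\ell/\epsilon^2\big)\,.
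\end{equation}

\subsection{Construction involving a control qubit}
\label{ssec:control}

To go beyond shot noise, we add a control qubit and fix a known unitary $V$. One round consists of drawing a uniformly random Weyl (generalized Pauli) operator $P$ and applying, in this order,
\begin{equation}
C_P=\ket0\bra0\otimes P+\ket1\bra1\otimes\one\,,
\end{equation}
the channel $\D$, the unitary $V^\dagger$, and $C_P^\dagger$. The channel itself is not controlled. The off-diagonal block $X=\bra1\varrho\ket0$ of the joint state $\varrho$ is mapped to
\begin{equation}
\sum_iV^\dagger K_i\,X\;\mathbb E_P\big[P^\dagger K_i^\dagger VP\big]=AX\,,
\label{eq:round}
\end{equation}
where
\begin{equation}
A=V^\dagger\J(V)\,.
\end{equation}
Here we used $\mathbb E_P[P^\dagger YP]=\Tr(Y)\one/d$. It is known that the coherence of a controlled channel is governed by a linear combination of its Kraus operators~\cite{Oi,Abbott,Dong}. What matters for us is that this combination is the one required by the power iteration, and that Eq.~\eqref{eq:round} holds exactly.

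We prepare $(\ket0+\ket1)\ket j/\sqrt2$ and carry out $m$ rounds with independent $P$. The off-diagonal block becomes $A^m\ket j\bra j/2$. Measuring the joint system, with $d'=2d$ in Eq.~\eqref{eq:snapshot}, we obtain the unbiased estimate
\begin{equation}
\xi=2\,(\bra1\otimes\one)\,\hat\rho\,\ket0\ket j
\label{eq:xi2}
\end{equation}
of $A^m\ket j$. By Appendix~\ref{app:sampling}, $\Ord(md\ell/\kappa^2)$ channel uses yield $A^m$ to within $\kappa\leq1$.

Now let a number $a\geq\|\J(V)-V\|=\|A-\one\|$ be known, and let $\eta\leq\min\{a,1\}$ be the desired accuracy. We choose
\begin{equation}
m=\max\{1,\lfloor1/(4a)\rfloor\}\,,\qquad\kappa=m\eta/2\,.
\end{equation}
For $m=1$, the estimate of $A$ is already accurate enough. For $m\geq2$, we have $\kappa\leq1/8$. Since $\|A\|\leq1$ by Eq.~\eqref{eq:smoothA}, we also have $\|A^m-\one\|\leq ma\leq1/4$. Both $A^m$ and its estimate thus lie in the ball $\|X-\one\|\leq1/2$, on which we define the root
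\begin{equation}
h_m(X)=\sum_{k\geq0}\binom{1/m}{k}(X-\one)^k\,.
\end{equation}
For complex $x$ with $|x-1|\leq1/(4m)$ we have $|x^m-1|\leq e^{1/4}-1<1/2$. Hence $h_m(x^m)=x$ on a neighborhood of the spectrum of $A$, and $h_m(A^m)=A$ even if $A$ is not normal. From $|\binom{1/m}{k}|\leq1/(mk)$ for $k\geq1$ it follows that, within the ball,
\begin{equation}
\frac{\|h_m(X)-h_m(X')\|}{\|X-X'\|}\leq\sum_{k\geq1}\frac{k\,2^{1-k}}{mk}=\frac2m\,.
\end{equation}
Applying $h_m$ to the estimate therefore gives $A$, and with it $\J(V)=VA$, to within $\eta$. As $1/m\leq8a$, the number of channel uses is
\begin{equation}
\Ord\big(d\,\ell\,a/\eta^2\big)\,.
\label{eq:amplified}
\end{equation}

The iterates $B_t$ are not unitary. For $t\geq1$ we therefore set $V_t=\pol(B_t)$ and split
\begin{equation}
\J(B_t)=\J(V_t)+\J(B_t-V_t)\,.
\label{eq:split}
\end{equation}
Each term is estimated to within $\eta_t/2$. For the first one we use the control qubit, with
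\begin{equation}
a_t=\|V_t-B_{t-1}\|+\eta_{t-1}+\|Y_{t-1}-V_t\|\,.
\label{eq:certificate}
\end{equation}
This number is computed from earlier data, and it bounds $\|\J(V_t)-V_t\|$ by the triangle inequality and Eqs.~\eqref{eq:smoothA} and~\eqref{eq:iteration}. For the second term, and for the step $t=0$, we use the pure input states of Sec.~\ref{ssec:pure}. No amplification is needed for the second term because its statistical error is proportional to $\|B_t-V_t\|$. We show in Appendix~\ref{app:iteration} that both $a_t$ and $\|B_t-V_t\|$ are $\Ord(\gamma+\delta_t)$, which leads to our main upper bound.

\medskip
\noindent\textbf{Result 2.} \emph{Let $\gamma\leq\gamma_0<1/2$ and $\epsilon\leq1/2$. With probability at least $1-\zeta$, the protocol with one control qubit achieves Eq.~\eqref{eq:guarantee} and stops after}
\begin{equation}
M_{\rm Ctrl}=\Ord\Big(d\,\ell\,\Big[\frac1\epsilon+\frac{\gamma}{\epsilon^2}\Big]\Big)
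\label{eq:Mctrl}
\end{equation}
\emph{channel uses. Here $\gamma$ is the actual noise strength, which the protocol does not need to know.}

\subsection{Construction of the closest unitary}
\label{ssec:closest}

Another natural definition of the unitary part is the unitary $W$ that maximizes the process fidelity with the channel,
\begin{equation}
F_{\rm pro}(V)=\ip{V}{\J(V)}\,.
\end{equation}
Its inverse is the best coherent correction of $\D$ in terms of process or average gate fidelity. The constructions of Ref.~\cite{Romer} carry no guarantee of finding such a closest unitary. It is obtained from our scheme by replacing the normalization in Eq.~\eqref{eq:iteration} with the polar factor, in the spirit of the fidelity iteration of Ref.~\cite{Reimpell}. The details are given in Appendix~\ref{app:closest}.

\medskip
\noindent\textbf{Result 3.} \emph{For $\gamma\leq1/16$, the maximizer $W$ is unique up to a phase. For $\epsilon\leq1/10$, a unitary $W_{RC}$ with $\dist(W_{RC},W)\leq\epsilon$ is found, with probability at least $1-\zeta$, within the number of channel uses in Eq.~\eqref{eq:Mctrl}.}

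\section{Application}
\label{sec:application}

We now relate the results to the physical setting studied numerically in Ref.~\cite{Romer}. The bounds of this section are derived in Appendix~\ref{app:application}.

\subsection{Model}

Let $\D$ be the solution at time $T_g$ of the master equation
\begin{equation}
\dot\rho=-i[H(t),\rho]+\sum_k\Big(L_k\rho L_k^\dagger-\frac12\{L_k^\dagger L_k,\rho\}\Big)\,,
\end{equation}
with arbitrary $H(t)$ and traceless jump operators $L_k$. We denote by $U_0$ the gate generated by $H(t)$ alone and set $\Lambda=T_g\|\sum_kL_k^\dagger L_k\|$. For $N$ qubits, each with jump operators $\sigma^-/\sqrt{T_1}$ and $\sigma^z/\sqrt{T_2}$,
\begin{equation}
\Lambda=NT_g\,(1/T_1+1/T_2)\,.
\end{equation}

\subsection{Results: Relaxation and dephasing}

For $\Lambda\leq1/16$ we find
\begin{equation}
\gamma\leq4\Lambda\,,\qquad\dist(U,U_0)\leq18\Lambda^2\,.
\label{eq:lindblad}
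\end{equation}
The unitary part thus differs from the dissipation-free gate only at second order. By Result~2, $\Ord(4^N[1/\epsilon+\Lambda/\epsilon^2])$ channel uses determine $U_0$ to within $\epsilon+18\Lambda^2$. In particular, coherent errors of the same order as the decoherence are resolved with $\Ord(4^N/\Lambda)$ channel uses.

\subsection{Results: Influence of SPAM errors}

The unitary part is stable under perturbations of the channel, with a constant independent of $d$. If $\D$ and $\D'$ both have noise strength at most $1/4$, their unitary parts obey
\begin{equation}
\dist(U',U)\leq5\,\|\D'-\D\|_\diamond\,.
\label{eq:stability}
\end{equation}
Suppose that SPAM errors are described, as in Ref.~\cite{Romer}, by fixed channels $\Phi_{\rm in}$ and $\Phi_{\rm out}$ acting before and after $\D$. The protocol of Sec.~\ref{ssec:pure} then reconstructs the unitary part of $\D'=\Phi_{\rm out}\circ\D\circ\Phi_{\rm in}$. Under the condition of Eq.~\eqref{eq:stability}, its error grows by at most $5(\|\Phi_{\rm in}-{\rm id}\|_\diamond+\|\Phi_{\rm out}-{\rm id}\|_\diamond)$. We make no corresponding claim for errors in the controlled gates of Sec.~\ref{ssec:control}.

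\section{Resource analysis}
\label{sec:resources}

No protocol improves on Eq.~\eqref{eq:Mctrl} by more than a constant factor at fixed $\zeta$. This is already true for the depolarized unitaries
\begin{equation}
\D(\rho)=(1-p)\,V\rho V^\dagger+p\,\Tr(\rho)\,\one/d\,,
\label{eq:depol}
\end{equation}
for which $U=W=V$ and $\gamma=p(1-d^{-2})$. We allow arbitrary ancillas, quantum memory and adaptive operations between the channel uses, and prove the following in Appendix~\ref{app:lower}.

\medskip
\noindent\textbf{Result 4.} \emph{Let $d\geq2$, $\epsilon\leq1/6$, and let $0\leq p<1/2$ be known. Suppose a protocol uses the channel~\eqref{eq:depol} at most $M$ times and, for every $V$, returns with probability at least $2/3$ a unitary whose gate fidelity with $V$ obeys $1-F_G\leq\epsilon^2/2$. Then, for a universal constant $c>0$,}
\begin{equation}
M\geq c\,d^2\Big(\frac1\epsilon+\frac p{\epsilon^2}\Big)\,.
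\label{eq:lower}
\end{equation}

Results~2 and~4 establish Eq.~\eqref{eq:main} for the class of channels with noise strength at most $\gamma$. They also show that arbitrary unknown noise costs only a constant factor more than known depolarizing noise, and the diamond norm only a constant factor more than the gate fidelity.

\begin{table*}[t]
\caption{Channel uses for obtaining the unitary part with constant success probability. Here $r\leq d^2$ is the Kraus rank and $r_{\rm out}\leq d$ the rank of the output states. The estimates of Ref.~\cite{Romer} do not resolve the dependence on $\epsilon$.}
\label{tab:comparison}
\begin{ruledtabular}
\begin{tabular}{llll}
Approach & Channels & Error bound & Channel uses\\
\hline
Pure or mixed input states~\cite{Romer} & close to unitary & none under noise & $\Ord(r_{\rm out}^2d^3)$ or $\Ord(d^4)$\\
Unitary tomography~\cite{HKOT,HeLiYang} & $\gamma=0$ & diamond norm & $\Theta(d^2/\epsilon)$\\
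Full channel tomography~\cite{MeleBittel,CGOYZ} & Kraus rank $r$ & diamond norm & $\Ord(rd^2/\epsilon^2)$\\
Dominant eigenvector of a Choi state estimate~\cite{Guta,Surawy} & $\gamma\leq\gamma_0$ & gate fidelity & $\Ord(d^2/\epsilon^2)$\\
Sec.~\ref{ssec:pure}, no ancilla & $\gamma\leq\gamma_0$ & diamond norm & $\Ord(d^2/\epsilon^2)$\\
Sec.~\ref{ssec:control}, one control qubit & $\gamma\leq\gamma_0$ & diamond norm & $\Theta(d^2/\epsilon+\gamma d^2/\epsilon^2)$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab:comparison} compares with other approaches. Relative to Ref.~\cite{Romer}, the scaling for $N$ qubits drops from $8^N$ or $16^N$ to $4^N$, independently of the rank of the output states, and the outcome converges to that of the full Choi reconstruction. Part of this gain is due to the use of global random bases in place of Pauli measurements. For $\gamma=0$, the scalings of Results~1 and~2 are those of Haah, Kothari, O'Donnell and Tang~\cite{HKOT}, who also proved the corresponding diamond-norm lower bound.

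For $\gamma>0$, the best guarantees we are aware of follow from general tomography. Learning the whole channel takes up to $d^4/\epsilon^2$ uses with collective measurements~\cite{MeleBittel,CGOYZ}, and up to $d^6/\epsilon^2$ without quantum memory~\cite{BravoPrieto,ChenOufkirIncoherent}. It is cheaper to estimate the Choi state in spectral norm~\cite{Guta,Surawy} and keep its dominant eigenvector. Standard perturbation theory then gives gate infidelity $\Ord(\epsilon^2)$ from $\Ord(d^2/\epsilon^2)$ uses, with a $d$-dimensional reference system. Converting this into a diamond-norm bound by norm inequalities costs another factor $d$. Result~1 avoids both this factor and the reference system. It is optimal among protocols that measure after every channel use, since these need $\Omega(d^2/\epsilon^2)$ uses even for unitary channels~\cite{ChenOufkirIncoherent}. Result~2 lowers the cost by a further factor $\gamma+\epsilon$, for either figure of merit.

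Three recent results concern related tasks. A crossover between $1/\epsilon$ and $1/\epsilon^2$ also occurs in full channel tomography~\cite{CGOYZ,ChenOufkirBoundary}. There it is governed by the dimensions and the Kraus rank, and for equal input and output dimensions any $r\geq2$ gives $1/\epsilon^2$. In Lindbladian learning, Heisenberg scaling has been reached for the Hamiltonian terms that are disjoint from the dissipator~\cite{Romanov}, whereas we assume neither a generator nor any structure of the noise. Finally, Ref.~\cite{Niwa} finds the asymptotically optimal purification of the channels~\eqref{eq:depol}, where the output is a quantum operation rather than a classical description. Since an estimate can be used to purify, limits on that task also constrain reconstruction in the asymptotic regime. Result~4 is non-asymptotic and contains both terms.

\section{Conclusions}
\label{sec:conclusions}

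We have shown that reconstructing the unitary part of a noisy channel takes $\Theta(d^2/\epsilon+\gamma d^2/\epsilon^2)$ channel uses, with no logarithmic factors and no dependence on the Kraus rank. Noise weaker than the target accuracy changes the cost only by a constant factor. Stronger noise makes the reconstruction more expensive but does not limit its accuracy. The protocols also return the dominant Kraus operator, and their postprocessing consists of averages and elementary operations on $d\times d$ matrices.

We have not optimized the constants, and the analysis assumes Haar-random measurement bases and ideal control. It would be useful to know which simpler measurements preserve the scaling, and whether the control qubit can be removed at no cost. Another open question is whether, with the gate fidelity as figure of merit, $\gamma$ can be replaced by the average noise strength $1-p_0$.

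\appendix

\section{Proof of the Sampling Bound}
\label{app:sampling}

We adapt the moment and covering argument of Ref.~\cite{Guta} to estimates built column by column. All our estimates have the form $\xi=zS\hat\rho\ket b$, with $|z|\leq2$, a $d\times d'$ matrix $S$ with $\|S\|\leq1$, and a vector $\ket b$ of norm at most one. In Eq.~\eqref{eq:xi1} this holds after dividing by $\|B\|$. The quantities $z$, $\ket b$ and the measured state $\rho$ may be random, but are fixed before the measurement basis is drawn. Suppose that the runs for column $j$ have mean $G\ket j$, and let $\hat G$ be obtained by averaging $n$ independent runs for each column. We claim that, for $\kappa\leq1$,
\begin{equation}
\Pr\big[\|\hat G-G\|>\kappa\big]\leq9^{4d}\,e^{-n\kappa^2/4608}\,.
\label{eq:sampling}
\end{equation}
Then $n=\Ord(\ell/\kappa^2)$ suffices for failure probability $\zeta$.

The outcome $\ket w$ has density $d'\bra w\rho\ket w$ with respect to the uniform measure. Under the uniform measure, every unit vector $\ket v$ obeys
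\begin{equation*}
\mathbb E\,|\braket{v|w}|^{2k+2}=\frac{(k+1)!}{d'(d'+1)\cdots(d'+k)}\,.
\end{equation*}
Decomposing $\rho$ into pure states and applying H\"older's inequality, we find for the actual outcome and vectors $\ket{b},\ket{b'}$ of norm at most one
\begin{equation*}
\mathbb E\,\big|(d'+1)\braket{b'|w}\braket{w|b}\big|^k\leq(k+1)!\leq2^kk!\,.
\end{equation*}
For a unit vector $\ket u$, the $L^k$ norm of $\braket{u|\xi}$ is therefore at most $2[2(k!)^{1/k}+1]\leq6(k!)^{1/k}$. Let $x$ be the real part of $\braket{u|\xi}-\mathbb E\braket{u|\xi}$, taken after multiplication by any fixed phase. Then $\mathbb E|x|^k\leq12^kk!$, and for $|\lambda|\leq1/24$
\begin{equation*}
\mathbb E\,e^{\lambda x}\leq1+\sum_{k\geq2}(12|\lambda|)^k\leq e^{288\lambda^2}.
\end{equation*}

For unit vectors $\ket u$ and $\ket v=\sum_jv_j\ket j$ we can write
\begin{equation*}
n\re\bra u(\hat G-G)\ket v=\sum_{j=1}^d\sum_{s=1}^n|v_j|\,x_{js}\,,
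\end{equation*}
with independent variables $x_{js}$ of this type. Since $\sum_j|v_j|^2=1$, the moment generating function of the sum is at most $e^{288n\lambda^2}$. Markov's inequality with $\lambda=\kappa/1152$ shows that the sum exceeds $n\kappa/2$ with probability at most $e^{-n\kappa^2/4608}$. The unit sphere of $\mathbb C^d$ has a $1/4$-net of at most $9^{2d}$ points, and $\|X\|\leq2\max\re\bra uX\ket v$ with $\ket u,\ket v$ in the net. A union bound gives Eq.~\eqref{eq:sampling}.

\section{Proof for Reconstruction via Power Iteration}
\label{app:iteration}

We assume throughout that all estimates meet their stated accuracy, and bound the probability of this event at the end.

\subsection{Initial matrix}

We first estimate $\rho_1=\D(\ket1\bra1)$ to within $g/4$, using $\xi=\hat\rho\ket j$ for column $j$. Let $\ket u$ be an eigenvector for the largest eigenvalue of the Hermitian part of the estimate. Since $\|\rho_1\|\geq\|K_0\ket1\|^2\geq1-\gamma$, we have $\bra u\rho_1\ket u\geq1-\gamma-g/2$. The numbers $c_i=\bra1K_i^\dagger\ket u$ satisfy $\sum_i|c_i|^2=\bra u\rho_1\ket u\leq1$ and $\sum_{i\geq1}|c_i|^2\leq\gamma$. Hence
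\begin{equation*}
|c_0|^2\geq1-2\gamma-g/2\geq g/2\,.
\end{equation*}
The matrix $G=\sum_ic_iK_i$ thus obeys $|\ip{E}{G}|=|c_0|\sqrt{p_0}\geq\sqrt g/2$, and $\|G\|\leq1$ by Eq.~\eqref{eq:CS}.

The columns of $G$ are $G\ket j=\D(\ket j\bra1)\ket u$. We sample them as in Sec.~\ref{ssec:pure}, with $l=1$ fixed and $\xi=z\hat\rho\ket u$, so that $\ket u$ enters only the postprocessing. For an estimate $\hat G$ of accuracy $\sqrt g/4$, using $\|E\|\leq p_0^{-1/2}\leq\sqrt2$,
\begin{equation*}
\tau(\hat G)\leq\frac{\|\hat G\|}{|\ip{E}{\hat G}|}+\|E\|\leq\frac5{\sqrt g}+\sqrt2\leq\delta_0\,.
\end{equation*}
We take $B_0=\hat G/\|\hat G\|_2$. By Eq.~\eqref{eq:sampling}, this stage costs $\Ord(d\ell)$ channel uses.

\subsection{Convergence}

Assume $\tau(B_t)\leq\delta_t$. Choose the common phase of $K_0$, $E$ and $U$ such that $\beta=\ip{E}{B_t}>0$. Then
\begin{equation*}
1\leq\beta+\|(B_t)_\perp\|_2\leq\beta(1+\delta_t)\,.
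\end{equation*}
It follows that $1-\beta\leq\delta_t$ and, by Eq.~\eqref{eq:schedule}, that $\eta_t/\beta\leq(g/12)\min\{1,\delta_t\}$. We have
\begin{equation}
Y_t=\beta p_0E+\J\big((B_t)_\perp\big)+\Delta\,,\qquad\|\Delta\|\leq\eta_t\,.
\label{eq:Yt}
\end{equation}
The second term is orthogonal to $E$ and has operator norm at most $\gamma\beta\delta_t$ by Eq.~\eqref{eq:smoothB}. Also $\|\Delta_\perp\|\leq(1+\sqrt2)\eta_t\leq3\eta_t$. With $\gamma\leq(1-g)/2$ we conclude
\begin{align*}
\tau(B_{t+1})=\tau(Y_t)&\leq\frac{\gamma\delta_t+3\eta_t/\beta}{1-\gamma-\eta_t/\beta}\\
&\leq\frac{(1/2-g/4)\,\delta_t}{1/2}=\delta_{t+1}\,,
\end{align*}
which completes the induction.

The singular values of $p_0E=\sqrt{p_0}K_0$ lie in $[1-\gamma,1]$. Equation~\eqref{eq:Yt} therefore gives
\begin{equation}
\|Y_t-p_0E\|\leq(1-\beta)+\gamma\delta_t+\eta_t\leq2\delta_t\,.
\label{eq:Yerror}
\end{equation}
At $t=t_f$, Eq.~\eqref{eq:polar} with $X=p_0E$ yields $\|U_{RC}-U\|\leq8\delta_{t_f}\leq\epsilon$. Moreover, $y=\|Y_{t_f}\|_2$ differs from $p_0$ by at most $2\delta_{t_f}\leq1/8$, so both numbers are at least $3/8$. Thus
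\begin{align*}
\|K_{RC}-K_0\|&\leq2\delta_{t_f}\,y^{-1/2}+|y^{-1/2}-p_0^{-1/2}|\\
&\leq\big[2(8/3)^{1/2}+(8/3)^{3/2}\big]\delta_{t_f}\leq\epsilon\,.
\end{align*}
This proves Eq.~\eqref{eq:guarantee}.

\subsection{Number of channel uses}

Let $b_t=\gamma+2\delta_t$. The singular values of $E$ lie between $(1-\gamma)^{1/2}$ and $(1-\gamma)^{-1/2}$, so $\|E-U\|\leq\gamma$ for $\gamma\leq1/2$. Likewise $\|p_0E-U\|\leq\gamma$. With the phase chosen as above, $B_t=\beta E+(B_t)_\perp$ and Eq.~\eqref{eq:Yerror} imply
\begin{equation}
\|B_t-U\|\leq b_t\,,\qquad\|Y_t-U\|\leq b_t\,.
\label{eq:bt}
\end{equation}
In particular $\|B_t\|\leq2+2\delta_0$, so that step $t$ of the protocol of Sec.~\ref{ssec:pure} costs $\Ord(d\ell/\delta_t^2)$.

Next consider the protocol with a control qubit. Since $V_t$ is a closest unitary to both $B_t$ and $Y_{t-1}$, Eq.~\eqref{eq:bt} gives $\|B_t-V_t\|\leq b_t$ and $\|Y_{t-1}-V_t\|\leq b_{t-1}$. It also gives $\|Y_{t-1}-B_{t-1}\|\leq2b_{t-1}$. Therefore
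\begin{equation*}
\eta_t\leq a_t\leq4b_{t-1}+\eta_{t-1}\leq10\,b_t\,.
\end{equation*}
As $\eta_t\leq1$, Eq.~\eqref{eq:amplified} applies, and the first term of Eq.~\eqref{eq:split} costs $\Ord(d\ell b_t/\delta_t^2)$. The second term costs $\Ord(d\ell b_t^2/\delta_t^2)$. Because $b_t=\Ord(1)$, the whole step costs $\Ord(d\ell[1/\delta_t+\gamma/\delta_t^2])$.

Finally, we allot failure probability $\zeta/2$ to the initial stage and $2^{t-t_f-2}\zeta$ to step $t$, conditioned on all earlier data. These add up to at most $\zeta$, and they replace $\ell$ by $\Ord(\ell+t_f-t)$ in step $t$. Since $\delta_{t_f}\geq\epsilon/16$, we have
\begin{equation*}
1/\delta_t\leq(16/\epsilon)\,(1-g/2)^{t_f-t}\,.
\end{equation*}
The sums over $t$ are thus bounded by a constant times the bound for $t=t_f$. This proves Results~1 and~2.

\section{Proof for the Closest Unitary}
\label{app:closest}

Let $\gamma\leq1/16$. For matrices with $\|X\|_2=\|Y\|_2=1$, let $s(X,Y)=(1-|\ip{X}{Y}|^2)^{1/2}$. This is a trace distance of pure states, so it obeys the triangle inequality, and $s(X,Y)\leq\dist(X,Y)$. For a unitary $V$ with $s=s(V,E)$, the bound $p_0\geq1/2$ gives
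\begin{align}
F_{\rm pro}(V)&\leq p_0(1-s^2)+(1-p_0)s^2\nonumber\\
&\leq\max\{1-s^2,1/2\}\,.
\label{eq:overlap}
\end{align}
Any maximizer $W$ has $F_{\rm pro}(W)\geq F_{\rm pro}(U)\geq|\ip{K_0}{U}|^2\geq1-\gamma$. Hence $s(W,E)$ and $s(U,E)$ are at most $\sqrt\gamma\leq1/4$.

In $\J(W)=\ip{K_0}{W}K_0+\J(W_\perp)$ we have $|\ip{K_0}{W}|\geq1-\gamma$. By Eq.~\eqref{eq:smoothing}, the singular values of $\J(W)$ are at most one and at least
\begin{equation*}
(1-\gamma)^{3/2}-\gamma^{3/2}\geq1-2\gamma\geq7/8\,.
\end{equation*}
Thus $\pol(\J(W))$ is the unique unitary $V$ maximizing $\re\ip{V}{\J(W)}$. Positivity of $\J$ implies
\begin{equation*}
F_{\rm pro}(V)\geq F_{\rm pro}(W)+2\re\ip{V-W}{\J(W)}\,.
\end{equation*}
Since $W$ maximizes $F_{\rm pro}$, it follows that
\begin{equation}
W=\pol(\J(W))\,,\qquad\|\J(W)-W\|\leq2\gamma\,.
\label{eq:fixed}
\end{equation}

Now let $V$ be unitary with $s(V,W)\leq\delta\leq3/5$. After adjusting the phase of $W$, we have $V=\beta W+V'$ with $\beta\geq4/5$, $\ip{W}{V'}=0$ and $\|V'\|_2\leq\delta$. Because $\J$ is positive with unit trace,
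\begin{equation*}
\ip{V'}{\J(V')}\leq[1-F_{\rm pro}(W)]\,\delta^2\leq\delta^2/16\,.
\end{equation*}
Equation~\eqref{eq:smoothA} gives $\|\J(V')\|\leq\delta/4$. If $\|Y-\J(V)\|\leq\delta/24$, then $\|Y-\beta\J(W)\|\leq7\delta/24$. The smallest singular value of $\beta\J(W)$ exceeds $2/3$, so by Eq.~\eqref{eq:polar}
\begin{equation}
\dist(\pol(Y),W)\leq7\delta/8\,.
\label{eq:contraction}
\end{equation}
A second maximizer $V$ has $s(V,W)\leq1/2$ and $V=\pol(\J(V))$. Equation~\eqref{eq:contraction} then implies $s(V,W)\leq\frac78s(V,W)$, which proves uniqueness.

To find $W$, we first run the protocol of Result~2 with accuracy $\epsilon\leq1/10$. The unitary $V_0=U_{RC}$ obeys $s(V_0,W)\leq3/5$. The number $\bar\gamma=\|\one-K_{RC}^\dagger K_{RC}\|+3\epsilon$ obeys $\gamma\leq\bar\gamma\leq\gamma+6\epsilon$. We now use the schedule $\delta_t=\frac35(\frac78)^t$. As long as $\delta_t>\epsilon$, we estimate $\J(V_t)$ to within $\delta_t/24$ and take the polar factor of the estimate as $V_{t+1}$.

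The step $t=0$ uses pure input states. For $t\geq1$, Eq.~\eqref{eq:contraction} gives $\dist(V_t,W)\leq\delta_t$, and Eqs.~\eqref{eq:smoothA} and~\eqref{eq:fixed} give $\|\J(V_t)-V_t\|\leq2\delta_t+2\gamma$. We may thus apply Eq.~\eqref{eq:amplified} with $a=2\delta_t+2\bar\gamma\leq2\gamma+14\delta_t$. Summing costs and failure probabilities as in Appendix~\ref{app:iteration} proves Result~3.

\section{Proof of the Lower Bound}
\label{app:lower}

As in the noiseless bound of Ref.~\cite{HKOT}, we combine small rotations generated by reflections, the truncation of weak queries~\cite{Cleve}, and a dimension count~\cite{Bavaresco}. The additional step is that noise allows the channel to be simulated with a much weaker query.

\subsection{A set of separated unitaries}

Let $k=\lfloor d/2\rfloor\geq d/3$. For Haar-random $Z\in\mathrm U(k)$, the moment $\mathbb E|\Tr Z|^{2j}$ is the dimension of the commutant of the representation $Z^{\otimes j}$. By Schur-Weyl duality it is at most $j!$. Phase invariance then gives $\mathbb E\,e^{\lambda\re\Tr Z}\leq e^{\lambda^2/4}$, and with $\lambda=k$,
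\begin{equation*}
\Pr[\re\Tr Z>k/2]\leq e^{-k^2/4}\,.
\end{equation*}
Take a maximal set $\mathcal Z\subset\mathrm U(k)$ whose distinct elements obey $\re\Tr(Z^\dagger Z')\leq k/2$. Every unitary violates this inequality with some element of $\mathcal Z$, so $|\mathcal Z|\geq e^{k^2/4}$. In particular, $|\mathcal Z|\geq2$.

For $Z\in\mathcal Z$, define
\begin{equation*}
R_Z=\begin{pmatrix}0&Z\\Z^\dagger&0\end{pmatrix}\oplus\one_{d-2k}\,,\qquad V_Z=e^{-i\varphi R_Z}\,,
\end{equation*}
with $\varphi=\arcsin(3\epsilon)\leq\pi/6$. The $R_Z$ are Hermitian unitaries of equal trace, and $\ip{R_Z}{R_{Z'}}\leq1-k/d\leq2/3$ for $Z\neq Z'$. Hence
\begin{equation*}
\ip{V_Z}{V_{Z'}}=1-\sin^2\!\varphi\,\big(1-\ip{R_Z}{R_{Z'}}\big)
\end{equation*}
lies between $1/2$ and $1-3\epsilon^2$. In the metric $\sqrt{2(1-F_G)}=\min_\theta\|V-e^{i\theta}V'\|_2$, the $V_Z$ are thus at least $\sqrt6\,\epsilon>2\epsilon$ apart. A protocol as in Result~4 therefore identifies $Z$ with probability at least $2/3$.

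\subsection{Dimension count}

We may assume that the protocol makes exactly $M$ channel uses. Once the channel is replaced by one of the two simulations below, we purify all operations and defer all measurements. The protocol then prepares a pure state $\ket{\Psi_Z}$ and measures it with operators $O_Z\geq0$, $\sum_ZO_Z\leq\one$.

Suppose that, for all $Z$, the state $\ket{\Psi_Z}$ is within $1/10$ of a fixed vector-valued polynomial of degree at most $q$ in the $2k^2$ entries of $Z$ and $Z^\dagger$. Let $\Pi$ project onto the span of its coefficients. Then
\begin{equation*}
\Tr(O_Z\Pi)\geq\|O_Z^{1/2}\Pi\ket{\Psi_Z}\|^2\geq\Big(\sqrt{\tfrac23}-\tfrac1{10}\Big)^2>\frac12\,.
\end{equation*}
Summing over $Z$ gives $\Tr\Pi>|\mathcal Z|/2$. Thus $\Tr\Pi\geq2$ and $(\Tr\Pi)^2>|\mathcal Z|$, so that
\begin{equation*}
e^{k^2/8}\leq\Tr\Pi\leq\binom{q+2k^2}{q}\leq33^q\,e^{k^2/16}\,.
\end{equation*}
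The last step uses $\binom nq\leq x^{-q}(1+x)^n$ with $x=1/32$. It follows that
\begin{equation}
q\geq k^2/56\,.
\label{eq:degree}
\end{equation}

\subsection{Two simulations of the channel}

First, the channel~\eqref{eq:depol} with $V=V_Z$ can be simulated by applying $V_Z=\cos\varphi\,\one-i\sin\varphi\,R_Z$ and then depolarizing. Expanding all $M$ factors, the terms containing $R_Z$ exactly $j$ times have total norm at most $\binom Mj\sin^j\!\varphi\leq(eM\sin\varphi/j)^j$. Discarding all $j>q=\lfloor100M\sin\varphi\rfloor$ changes the state by at most $\sum_{j\geq1}(e/100)^j<1/10$. Equation~\eqref{eq:degree} yields
\begin{equation}
300\,M\epsilon\geq k^2/56\,.
\label{eq:lower1}
\end{equation}
Note that $\tan^2\!\varphi\leq12\epsilon^2$. If $\tan\varphi>p/2$, then $p/\epsilon^2<7/\epsilon$, and Eq.~\eqref{eq:lower1} already implies Eq.~\eqref{eq:lower}.

Otherwise, define acute angles $\vartheta$ and $\alpha$ by
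\begin{equation*}
\tan^2\!\vartheta=p/2\,,\qquad\tan\alpha\tan\vartheta=\tan\varphi\,.
\end{equation*}
Then $\sin^2\!\alpha\leq2\tan^2\!\varphi/p\leq\min\{p/2,\,24\epsilon^2/p\}$. Prepare a qubit in $\cos\alpha\ket0+\sin\alpha\ket1$, apply $-iR_Z$ to the system if the qubit is in $\ket1$, and test whether the qubit is in $\cos\vartheta\ket0+\sin\vartheta\ket1$. If the test succeeds, the system has been acted on by
\begin{equation*}
\cos\alpha\cos\vartheta\,\one-i\sin\alpha\sin\vartheta\,R_Z=\sqrt{1-p'}\;V_Z\,,
\end{equation*}
where $p'\leq\sin^2\!\alpha+\sin^2\!\vartheta\leq p$. The test fails with probability $p'$, independently of $Z$ and of the input. In that case we replace the state of the system by $\one/d$. Further depolarization raises $p'$ to $p$, which reproduces the channel~\eqref{eq:depol} exactly.

Let all $M$ of these qubits be prepared at the outset. The purified protocol is an isometry acting on them, and it maps a basis string of Hamming weight $j$ to a polynomial of degree at most $j$. The mean Hamming weight is $M\sin^2\!\alpha$. By Markov's inequality, the strings of weight above $q=\lfloor100M\sin^2\!\alpha\rfloor$ contribute a vector of norm at most $1/10$. Equation~\eqref{eq:degree} now yields
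\begin{equation}
2400\,M\epsilon^2/p\geq k^2/56\,.
\label{eq:lower2}
\end{equation}
With $k\geq d/3$, Eqs.~\eqref{eq:lower1} and~\eqref{eq:lower2} prove Result~4.

\section{Noise Strength and Stability of the Unitary Part}
\label{app:application}

\subsection{Relation to the diamond distance}

The upper bound in Eq.~\eqref{eq:gammadiamond} follows from $\|\D-\D_U\|_\diamond\leq2\|K_0-U\|+\gamma\leq3\gamma$. For the lower bound, let $\mu=\|\D-\D_V\|_\diamond$. We may assume $\mu<1/2$, since $\gamma\leq1$ always holds.

Consider the environment state $\sigma(\rho)_{ij}=\Tr(K_i\rho K_j^\dagger)$. It satisfies $\sigma(\one/d)={\rm diag}(p_0,p_1,\dots)$, and $\gamma=1-\sigma(\psi)_{00}$ for some pure state $\psi$. Apply $\D$ to a purification of $\rho=(\psi+\one/d)/2$. The output has overlap at least $1-\mu/2$ with a pure state, and it has the same nonzero spectrum as $\sigma(\rho)$. Hence there is a unit vector $\ket e$ for which $x=1-\bra e\sigma(\psi)\ket e$ and $y=1-\bra e\sigma(\one/d)\ket e$ obey $x+y\leq\mu$.

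Then $p_0\geq1-y>1/2$, and the argument of Eq.~\eqref{eq:overlap} gives $1-|\braket{0|e}|^2\leq y$. The projectors onto $\ket0$ and $\ket e$ thus differ by at most $\sqrt y$ in operator norm. Applying their complements to a purification of $\sigma(\psi)$, we obtain $\sqrt\gamma\leq\sqrt x+\sqrt y\leq\sqrt{2\mu}$.

\subsection{Perturbations of the channel}

For a linear map $\Phi(\rho)=\sum_iX_i\rho Y_i^\dagger$, define $\J_\Phi(B)=\sum_iX_i\ip{Y_i}{B}$. Averaging over Weyl operators shows that $\J_\Phi(B)^\dagger=\mathbb E_P[\Phi^\dagger(P)B^\dagger P^\dagger]$. Therefore $\J_\Phi$ is linear in $\Phi$, and
\begin{equation}
\|\J_\Phi(B)\|\leq\|\Phi\|_\diamond\,\|B\|\,.
\label{eq:Jdiamond}
\end{equation}

To prove Eq.~\eqref{eq:stability}, let $\mu=\|\D'-\D\|_\diamond$ and mark the quantities of $\D'$ by primes. By Eq.~\eqref{eq:Jdiamond}, $p_0'E'=\J(E')+\Delta$ with $\|\Delta\|\leq2\mu/\sqrt3$. The component orthogonal to $E$ gives $(p_0'-\gamma)\|E'_\perp\|_2\leq\|\Delta\|$, that is, $\|E'_\perp\|_2\leq2\|\Delta\|$. With Eq.~\eqref{eq:smoothB},
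\begin{equation*}
\|p_0'E'-p_0\ip{E}{E'}E\|\leq(2\gamma+1)\|\Delta\|\leq\sqrt3\,\mu\,.
\end{equation*}
The smallest singular value of $p_0'E'$ is at least $3/4$, so Eq.~\eqref{eq:polar} gives $\dist(U',U)\leq8\mu/\sqrt3\leq5\mu$.

\subsection{Master equation}

In the interaction picture, $\D=\D_{U_0}\circ\mathcal N$, and the unitary part of $\D$ is $U_0$ times that of $\mathcal N$. We may thus take $\D=\mathcal N$ and $U_0=\one$. The generator $\mathcal L_t$ of $\mathcal N$ is a dissipator with traceless jump operators $L_k(t)$, and $\|\mathcal L_t\|_\diamond\leq2\Lambda/T_g$. Integrating the master equation once, respectively twice, gives
\begin{equation*}
\|\mathcal N-{\rm id}\|_\diamond\leq2\Lambda\,,\quad\Big\|\mathcal N-{\rm id}-\int_0^{T_g}\!\mathcal L_t\,dt\Big\|_\diamond\leq2\Lambda^2.
\end{equation*}
The first bound and Eq.~\eqref{eq:gammadiamond} imply $\gamma\leq4\Lambda\leq1/4$. The second bound and Eq.~\eqref{eq:Jdiamond} imply $\|\J(\one)-Q\|\leq2\Lambda^2$, where
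\begin{equation*}
Q=\one-\frac12\int_0^{T_g}\Big(\Gamma_t+\frac{\Tr\Gamma_t}{d}\,\one\Big)dt
\end{equation*}
and $\Gamma_t=\sum_kL_k(t)^\dagger L_k(t)$. The jump terms do not contribute because the $L_k(t)$ are traceless. The matrix $Q$ is Hermitian with spectrum in $[1-\Lambda,1]$, so $\pol(Q)=\one$.

The component of $\J(\one)-\one$ orthogonal to $E$ gives $(1-\gamma)\|\one_\perp\|_2\leq\Lambda+2\Lambda^2$, and hence $\|\one_\perp\|_2\leq3\Lambda/2$. By Eq.~\eqref{eq:smoothB},
\begin{equation*}
\|p_0\ip{E}{\one}E-Q\|\leq2\Lambda^2+\tfrac32\gamma\Lambda\leq8\Lambda^2\,.
\end{equation*}
Equation~\eqref{eq:polar} with $X=Q$ yields $\dist(U,\one)\leq16\Lambda^2/(1-\Lambda)\leq18\Lambda^2$, which completes the proof of Eq.~\eqref{eq:lindblad}.

\begin{thebibliography}{99}

\bibitem{MeleBittel} A. A. Mele and L. Bittel, Optimal learning of quantum channels in diamond distance, arXiv:2512.10214.

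\bibitem{CGOYZ} K. Chen, F. Girardi, A. Oufkir, N. Yu, and Z. Zhang, Quantum channel tomography: optimal bounds and a Heisenberg-to-classical phase transition, arXiv:2604.17369.

\bibitem{ChenOufkirBoundary} K. Chen and A. Oufkir, Quantum channel tomography: optimal bounds in the near-boundary regime, arXiv:2611.03639.

\bibitem{HKOT} J. Haah, R. Kothari, R. O'Donnell, and E. Tang, Query-optimal estimation of unitary channels in diamond distance, in \emph{Proc. 64th IEEE FOCS} (2023), arXiv:2302.14066.

\bibitem{HeLiYang} E. He, Z. Li, and Y. Yang, Query-optimal unitary channel tomography in diamond distance with parallel access, arXiv:2609.38145.

\bibitem{Romer} A. Romer, D. M. Reich, and C. P. Koch, Reconstructing the unitary part of a noisy quantum channel, arXiv:2507.17648.

\bibitem{Carignan} A. Carignan-Dugas, M. Alexander, and J. Emerson, A polar decomposition for quantum channels (with applications to bounding error propagation in quantum circuits), Quantum \textbf{3}, 173 (2019).

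\bibitem{Escher} B. M. Escher, R. L. de Matos Filho, and L. Davidovich, General framework for estimating the ultimate precision limit in noisy quantum-enhanced metrology, Nat. Phys. \textbf{7}, 406 (2011).

\bibitem{Demkowicz2012} R. Demkowicz-Dobrza\'nski, J. Ko{\l}ody\'nski, and M. Gu\c{t}\u{a}, The elusive Heisenberg limit in quantum-enhanced metrology, Nat. Commun. \textbf{3}, 1063 (2012).

\bibitem{Demkowicz2014} R. Demkowicz-Dobrza\'nski and L. Maccone, Using entanglement against noise in quantum metrology, Phys. Rev. Lett. \textbf{113}, 250801 (2014).

\bibitem{HardtPrice} M. Hardt and E. Price, The noisy power method: A meta algorithm with applications, in \emph{Advances in Neural Information Processing Systems 27} (2014).

\bibitem{Nakayama} S. Nakayama, A. Soeda, and M. Murao, Quantum algorithm for universal implementation of the projective measurement of energy, Phys. Rev. Lett. \textbf{114}, 190501 (2015).

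\bibitem{Dong} Q. Dong, S. Nakayama, A. Soeda, and M. Murao, Controlled quantum operations and combs, and their applications to universal controllization of divisible unitary operations, arXiv:1911.01645.

\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis} (Springer, New York, 1997).

\bibitem{Li} R.-C. Li, New perturbation bounds for the unitary polar factor, SIAM J. Matrix Anal. Appl. \textbf{16}, 327 (1995).

\bibitem{Guta} M. Gu\c{t}\u{a}, J. Kahn, R. Kueng, and J. A. Tropp, Fast state tomography with optimal error bounds, J. Phys. A \textbf{53}, 204001 (2020).

\bibitem{Oi} D. K. L. Oi, Interference of quantum channels, Phys. Rev. Lett. \textbf{91}, 067902 (2003).

\bibitem{Abbott} A. A. Abbott, J. Wechs, D. Horsman, M. Mhalla, and C. Branciard, Communication through coherent control of quantum channels, Quantum \textbf{4}, 333 (2020).

\bibitem{Reimpell} M. Reimpell and R. F. Werner, Iterative optimization of quantum error correcting codes, Phys. Rev. Lett. \textbf{94}, 080501 (2005).

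\bibitem{Surawy} T. Surawy-Stepney, J. Kahn, R. Kueng, and M. Gu\c{t}\u{a}, Projected least-squares quantum process tomography, Quantum \textbf{6}, 844 (2022).

\bibitem{BravoPrieto} C. Bravo-Prieto, W. Gong, and A. A. Mele, Quantum memory advantage for quantum process tomography, arXiv:2607.13476.

\bibitem{ChenOufkirIncoherent} K. Chen and A. Oufkir, Near-optimal incoherent tomography of low-rank quantum channels, arXiv:2609.23752.

\bibitem{Romanov} N. Romanov, P. Ivashkov, W. Gong, I. Kannan, A. Gu, H.-Y. Hu, and S. F. Yelin, Learning arbitrary Lindbladians with quantum error correction, arXiv:2606.18188.

\bibitem{Niwa} R. Niwa, S. Yoshida, and M. Murao, Asymptotically optimal purification of noisy unitary channels in any dimension, arXiv:2608.26061.

\bibitem{Cleve} R. Cleve, D. Gottesman, M. Mosca, R. D. Somma, and D. Yonge-Mallo, Efficient discrete-time simulations of continuous-time quantum query algorithms, in \emph{Proc. 41st ACM STOC} (2009).

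\bibitem{Bavaresco} J. Bavaresco, M. Murao, and M. T. Quintino, Unitary channel discrimination beyond group structures: Advantages of sequential and indefinite-causal-order strategies, J. Math. Phys. \textbf{63}, 042203 (2022).

\end{thebibliography}

\end{document}
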